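# Optimal Coherence in Large-Scale Networks: The Limits of Local Feedback Without Spatial Invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the best coherence that local relative feedback with bounded gains can achieve in a network of noisy $p$th order integrators on a $d$-dimensional torus. Bamieh, Jovanović, Mitra and Patterson showed that static, symmetric, spatially invariant feedback gives bounded variance only for $d\ge3$ in consensus ($p=1$) and $d\ge5$ in vehicular formations ($p=2$). We show that over all local controllers, including nonlinear and time-varying ones with unlimited memory, the critical dimensions are 2 and 4. Static linear feedback with spatially varying gains attains the optimal scaling for every $p$ and $d$, with one exception. For consensus on a ring of $N$ nodes the static optimum is of order $\log^2N$, while the unrestricted optimum is of order $\log N$. We also show that no fixed spatially invariant linear controller, of any order, improves on the earlier scalings.

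## I. Introduction

A formation is coherent if it stays close to a rigid shape while all of its members are randomly disturbed. Bamieh, Jovanović, Mitra and Patterson [1] measured coherence by the variance of an agent's deviation from the network average. For relative feedback on a torus of side $N$, they found that this variance grows like $N^{2-d}$ in consensus and $N^{4-d}$ in vehicular formations. The growth is logarithmic when the exponent vanishes, and the variance is bounded in higher dimensions. Their controllers are static, linear, symmetric and spatially invariant.

This leaves open how much of the limitation is due to locality itself. The question of whether spatially varying ("mistuned") gains can scale better is posed in [1]. In one dimension, non-symmetric gains are known to reduce the consensus variance from $N$ to $\sqrt N$ when a leader provides an absolute reference [2]. Adding one controller state per site does not improve a fixed spatially invariant design [3], and the case of more states is posed as an open problem in [4].

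We answer both questions by finding the optimal scaling in each class of controllers. Sections II and III give the setting and the main theorem. Section IV constructs the controllers, and Section V proves matching lower bounds. Section VI gives an example and an interpretation, and Section VII discusses related work and remaining questions. The longer estimates are in the Appendix.

### Notation and Preliminaries

The torus $\mathbb Z_N^d$ has $M=N^d$ sites, and $|k-l|$ is its $\ell^\infty$ distance. We take $N$ large throughout. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that depend only on $p$, $d$ and the structural parameters of Section II. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices, $\|\cdot\|_F$ is the Frobenius norm, and $\|\cdot\|_2$ is the $H^2$ or $L^2$ norm. We use $s$ for both the Laplace variable and $d/dt$. Define
$$
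\Phi_r:=\begin{cases}N^{r-d}& d<r,\\ \log N& d=r,\\ 1& d>r.\end{cases}
$$
Let $L$ run over powers of two, and let $\theta$ run over the wavenumbers $\frac{2\pi}N\mathbb Z^d\cap(-\pi,\pi]^d$. For any fixed $\theta_0>0$,
$$
\sum_{1\le L\le N}L^{r-d}\;\asymp\;\Phi_r\;\asymp\;\frac1M\sum_{0<|\theta|\le\theta_0}|\theta|^{-r}. \tag{1}
$$

## II. Problem Formulation

### A. Consensus and vehicular formations

Each agent obeys
$$
x_k^{(p)}=u_k+w_k,\qquad k\in\mathbb Z_N^d,
$$
where the $w_k$ are independent unit Gaussian white noises. For vehicles, $x_k$ is the deviation from the desired trajectory. We write $\xi_k=(x_k,\dots,x_k^{(p-1)})$ and start from zero initial conditions.

We take $x_k$ scalar. For positions in $\mathbb R^d$, our controllers apply to each coordinate separately. Our lower bounds apply to the first coordinate with the same proofs, even if the controller couples coordinates.

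### B. Structural assumptions

A *local controller* has a memory $z_k\in\mathbb R^m$ at each site and satisfies two assumptions, with $q$ and $\beta$ independent of $N$.

**(A1) Local relative measurements.** The controller has the form
$$
(u_k,\dot z_k)=\varphi_k\big(t;\ \{\xi_l-\xi_k,\ z_l\}_{|l-k|\le q}\big).
$$

**(A2) Bounded gains.** Each $\varphi_k(t;\cdot)$ is $\beta$-Lipschitz for the maximum norms, and $\varphi_k$ is measurable and locally bounded in $t$.

Both $m$ and the $\varphi_k$ may depend on $N$. A linear time-invariant (LTI) controller is *stabilizing* if all closed-loop modes, except the $p$ modes of rigid motion, decay. We single out two subclasses.

* A *static* controller is LTI with $m=0$. Its gains may vary from site to site.
* An *invariant* controller is LTI, stabilizing and the same at all sites, with $m$ independent of $N$. Writing $\dot z_k=\sum_lZ_{k-l}z_l+(\text{measurements})$, we also require that every nonzero eigenvalue of $\sum_lZ_l$ have modulus at least $\gamma>0$, with $\gamma$ independent of $N$.

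The eigenvalue condition holds automatically if $m=0$ or if the gains do not depend on $N$. The invariant class therefore contains the relative feedback controllers of [3]. It also contains those of [1], whose control effort constraint implies (A2) by [1, Sec. V].

## III. Performance Measures and Main Result

With $\bar x$ the average of the $x_k$, the deviation from average and the control effort per site are
$$
V:=\limsup_{t\to\infty}\frac1M\sum_k\mathbb E\,(x_k-\bar x)^2,\qquad W:=\limsup_{t\to\infty}\frac1M\sum_k\mathbb E\,u_k^2 .
$$

**Theorem 3.1.** *For all $p,d\ge1$ there are $q_0,\beta_0$ such that, for fixed $q\ge q_0$ and $\beta\ge\beta_0$:*

*(a) over all local controllers, $\inf V\asymp\Phi_{2p-1}$;*

*(b) over static controllers, $\inf V\asymp\Phi_{2p-1}$, except that $\inf V\asymp\log^2N$ when $p=d=1$;*

*(c) over invariant controllers with any given $m$ and $\gamma$, $\inf V\asymp\Phi_{2p}$.*

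*The lower bounds hold for every $q$ and $\beta$. The upper bounds are attained by stabilizing LTI controllers with $W\lesssim1$.*

In (c), $m$ is an upper bound on the number of states per site.

**Table I.** Optimal scaling of $V$ with the network size $M$.

| Problem | Controllers | $d=1$ | $d=2$ | $d=3$ | $d=4$ | $d\ge5$ |
|---|---|---|---|---|---|---|
| Consensus | invariant | $M$ | $\log M$ | 1 | 1 | 1 |
| Consensus | static | $\log^2M$ | 1 | 1 | 1 | 1 |
| Consensus | all local | $\log M$ | 1 | 1 | 1 | 1 |
| Vehicles | invariant | $M^3$ | $M$ | $M^{1/3}$ | $\log M$ | 1 |
| Vehicles | static, or all local | $M^2$ | $M^{1/2}$ | $\log M$ | 1 | 1 |

## IV. Upper Bounds

We will twice use the following consequence of partial fractions. Suppose the roots of a monic polynomial $P$ of degree $p$ have moduli $\lesssim r$, mutual distances $\gtrsim r$, and real parts at most $-a<0$. Then
$$
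\|1/P\|_2^2\lesssim r^{2-2p}/a,\qquad \|s^p/P-1\|_2^2\lesssim r^2/a. \tag{2}
$$
These are the variances of $x$ and $u$ in the closed loop $P(s)x=w$.

### A. Spatially invariant feedback

Let $\Lambda$ be the graph Laplacian of the torus, with symbol $\lambda(\theta)\asymp|\theta|^2$. Take $u=(s^p-P(s,\Lambda))x$, where
$$
P(s,\lambda)=(s+\lambda)^{p\bmod2}\prod_{j=1}^{\lfloor p/2\rfloor}(s^2+\lambda s+j\lambda).
$$
This feedback is static and local, and it is relative because $P(s,0)=s^p$. The polynomial is Hurwitz for $\lambda>0$. For $\lambda\le1$, (2) applies with $r=\sqrt\lambda$ and $a=\lambda/2$. For $1\le\lambda\le4d$ both norms are bounded by compactness. By (1), $V\lesssim\Phi_{2p}$ and $W\lesssim1$.

### B. Agents as memory

A static controller can store information in the positions of agents. Fix an integer $b$, and let $n=2^J$ satisfy $b\le N/n<2b$. Divide the torus into $n^d$ boxes with sides between $b$ and $2b$, and choose a *principal* agent $c$ in each. For any other agent $a$ in the box, set $u_a=u_c+v$. Then $y=x_a-x_c$ obeys
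$$
y^{(p)}=v+(w_a-w_c).
$$
We call $y$ a *register* and $v$ its *drive*. The quantities $y,\dots,y^{(p-1)}$ are local relative measurements.

Consider a linear local design for principal agents on $\mathbb Z_n^d$ that uses a bounded number of registers per site. For a large enough constant $b$, it is a static controller on $\mathbb Z_N^d$. Unused registers are given the dynamics $(s+1)^py=\text{noise}$.

The joint covariance of the noises $w_c$ and $w_a-w_c$ is at most a constant times the identity. For upper bounds we may therefore treat all these noises as independent with unit intensity. Then
$$
V\lesssim1+n^{-d}\Big(\sum_k\mathbb E(x_k-\bar x)^2+\sum\mathbb E\,y^2\Big),\qquad
W\lesssim1+n^{-d}\Big(\sum_k\mathbb E\,u_k^2+\sum\mathbb E\,v^2\Big), \tag{3}
$$
where the unindexed sums run over the registers in use. In (3) and in the rest of this section, $x$, $\bar x$ and $u$ refer to the principal agents.

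### C. Static feedback in dimensions $d\ge2$

The design regulates each dyadic cube of side $L$ at a rate of order $1/L$.

*Decomposition by scale.* For a dyadic cube $Q$ of side $L<n$, let $Q^+$ be its parent, let $x_Q$ be the mean of $x$ over $Q$, and put $\delta_Q=x_Q-x_{Q^+}$. Let $x^L$ be the array equal to $\delta_Q$ on each cube $Q$ of side $L$. Then $x-\bar x=\sum_Lx^L$ is the orthogonal Haar decomposition, and $x^L$ lies in a subspace of dimension at most $(n/L)^d$.

Let $\partial_rQ$ be the first layer of $Q$ in direction $r$. Define $\mu_Q=(a_Q^r,b_Q^r)_{r\le d}$ by
$$
a^r_Q=x_{\partial_r(Q+Le_r)}-x_Q,\qquad b^r_Q=x_Q-x_{\partial_rQ}.
$$
For $L=1$ these are relative measurements. We have $x_{Q+Le_r}-x_Q=a_Q^r+b^r_{Q+Le_r}$. Splitting the children of a cube into lower and upper ones in direction $r$ therefore gives
$$
(a^r,b^r)_{\rm parent}=2^{-d}\sum_{\rm lower}(a^r,\ a^r+2b^r)+2^{-d}\sum_{\rm upper}(2a^r+b^r,\ b^r). \tag{4}
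$$
The same identity expresses $x_Q-x_{Q_0}$ through the vectors $\mu$ of the children of $Q^+$, where $Q_0$ is a fixed child. Subtracting the average over the children gives a linear formula for $\delta_Q$. These formulas sum to zero over the children, whatever values are substituted for the $\mu$.

*Wires.* The *hub* of a cube of side $L\ge2$ is its lowest corner plus $(L/2,\dots,L/2)$. A single site is its own hub. Join the hub of $Q$ to that of $Q^+$ by a path that changes one coordinate after another. For $L\ge2$ this takes $\nu_L=dL/2$ steps. For $L=1$ we use a single step, $\nu_1=1$.

A *wire* of $Q$ is a chain of $\nu_L$ registers along this path, each obeying
$$
(s+1)^py=(\text{preceding register, or the wire's input})+\text{noise}.
$$
Each $Q$ has $2dp$ wires running up to $Q^+$ and one running down from it.

On a path with $L\ge2$, at least $d-1\ge1$ coordinates of each site are odd multiples of $L/2$ or of $L$. So a site meets paths of boundedly many scales. At each scale it meets at most $2^d$ paths, since they stay inside $Q^+$. The number of registers per site is thus bounded.

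The transfer function through one wire at each scale $1,2,4,\dots,L$ is $\Theta_L=(1+s)^{-p(\nu_1+\nu_2+\nu_4+\dots+\nu_L)}$. Its order is at most $pdL$.

*Control law.* Put
$$
\varepsilon_L=\frac1{4p^2dL},\qquad\kappa_L(s)=(s+\varepsilon_L)^p-s^p,\qquad\alpha=\frac d2+\frac58 .
$$
The upward wires carry the derivatives $\mu_Q^{(i)}$ for $0\le i<p$. Their inputs are measured directly when $L=1$. For $L\ge2$ the inputs are $2^{\alpha+i-p}$ times the combination (4) of the children's outputs. The outputs are therefore
$$
L^{\alpha+i-p}\,\Theta_L\,\mu_Q^{(i)}+\text{noise}.
$$
From these outputs and the formula for $\delta_Q$, the hub of $Q^+$ forms $L^\alpha F_Q$, where
$$
F_Q=-\kappa_L\Theta_L\delta_Q+\eta_Q
$$
and $\eta_Q$ is the contribution of the noise. The gains needed are constant multiples of $\binom pi(\varepsilon_LL)^{p-i}$, so they are bounded.

The downward wire of $Q$ has input $L^\alpha F_Q$, plus $2^{-\alpha}$ times the output of the downward wire of $Q^+$ if there is one. Finally, $u_k$ is the output of the downward wire of $\{k\}$.

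*Closed loop.* We have $u=\sum_Q\Theta_LF_Q\mathbf 1_Q$ plus the noise of the downward wires, and the $F_Q$ sum to zero over siblings. The scales therefore decouple:
$$
(s^p+\kappa_L\Theta_L^2)\,x^L=f^L, \tag{5}
$$
where $f^L$ collects the noise terms.

For $\operatorname{Re}s\ge0$ we have $|1-\Theta_L^2|\le2pdL|s|$ and $|\kappa_L|\le p\varepsilon_L|s+\varepsilon_L|^{p-1}$. Hence
$$
|s^p+\kappa_L\Theta_L^2|=\big|(s+\varepsilon_L)^p-\kappa_L(1-\Theta_L^2)\big|\ge\tfrac12|s+\varepsilon_L|^p. \tag{6}
$$
The registers form a feedforward system with all poles at $-1$, so (6) shows that the design is stabilizing.

**Lemma 4.1.** *(i) The spectral density matrix of $f^L$ is $\lesssim I$.*

*(ii) On average over the cubes of side $L$, each register on their wires has variance $\lesssim L^{3/4}\Phi_{2p-1}$, and each drive has variance $\lesssim L^{3/4}$. Also $\mathbb E\,u_k^2\lesssim1$.*

By (5), (6) and part (i), for $0\le i<p$,
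$$
n^{-d}\,\mathbb E\|s^ix^L\|^2\lesssim L^{-d}\int\frac{\omega^{2i}\,d\omega}{(\omega^2+\varepsilon_L^2)^p}\lesssim L^{2p-1-d-2i}. \tag{7}
$$
Taking $i=0$, the principal agents contribute $\lesssim\Phi_{2p-1}$ to (3). There are $\lesssim n^dL^{1-d}$ registers at scale $L$, and $\sum_LL^{1-d+3/4}$ converges for $d\ge2$. Part (ii) now gives $V\lesssim\Phi_{2p-1}$ and $W\lesssim1$.

### D. One-dimensional networks

*Platoons and higher orders ($p\ge2$).* Take $b=1$, and label consecutive pairs of principal agents $(k,\pm)$ with $k\in\mathbb Z_{n/2}$. With $\varepsilon=2/n$, set
$$
(Ax)_{k,\pm}=(x_{k\pm1,\pm}-x_{k,\pm})+\varepsilon(x_{k,\mp}-x_{k,\pm}),\qquad u=\Big(s^p-\prod_{j=1}^p(s-jA)\Big)x .
$$
Here $A$ is a continuous-time version of the lifted walk of [5], and the product has the serial form of [6]. The symbol of $A$ is
$$
(\cos\theta-1-\varepsilon)I+\begin{bmatrix}\mathrm i\sin\theta&\varepsilon\\ \varepsilon&-\mathrm i\sin\theta\end{bmatrix}.
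$$
It is symmetric for $\theta\in\{0,\pi\}$, and at the other wavenumbers $|\sin\theta|\ge4\varepsilon$. So it is diagonalizable with uniformly bounded condition number.

Its eigenvalues are $\cos\theta-1-\varepsilon\pm\sqrt{\varepsilon^2-\sin^2\theta}$. Apart from the zero eigenvalue of rigid motion, they have modulus $\asymp\varepsilon+|\theta|$ and decay rate $\asymp\varepsilon+\theta^2$. By (2), $W\lesssim1$ and
$$
V\lesssim\frac1{n\varepsilon}\sum_\theta(\varepsilon+|\theta|)^{2-2p}\lesssim N^{2p-2}=\Phi_{2p-1}.
$$

*Consensus with memory.* For $p=d=1$, use the design of Section IV-C with $b=1$, replacing the registers on the wires by noise-free controller states. There are $O(\log N)$ of these per site, and they do not enter (3). Hence (7) gives $V\lesssim\log N$, and $W\lesssim1$.

*Static consensus.* Number the principal agents $1,\dots,n$, and put $(Dx)_e=x_{e+1}-x_e$ for $1\le e<n$. Let $1/\varepsilon_e$ be the largest power of two dividing $e$, and let $a=1/J$. Use two registers $y_e,\zeta_e$ per edge, with drifts
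$$
\dot x=-D^T(y+Dx),\qquad\dot y=Dx-\sqrt a\,r,\qquad\dot\zeta_e=\sqrt{\varepsilon_e}\,r_e,\qquad r_e:=\sqrt a\,y_e-\sqrt{\varepsilon_e}\,\zeta_e. \tag{8}
$$
Write this as $\dot\psi=\mathcal A\psi$ with $\psi=(x,y,\zeta)$.

**Lemma 4.2.** *On the invariant subspace $\bar x=0$, the matrix $\mathcal A$ is Hurwitz. Under unit white noise on this subspace, the steady state satisfies $\mathbb E\|\psi\|^2\lesssim nJ^2$ and $\mathbb E\|\mathcal A\psi\|^2\lesssim n$.*

By (3), $V\lesssim\log^2N$ and $W\lesssim1$. This completes the upper bounds of Theorem 3.1.

## V. Lower Bounds

### A. Arbitrary local controllers

An agent cannot tell a disturbance that is uniform over its past light cone from one that moves the whole network rigidly. We turn this observation into a variance bound.

*Finite propagation speed.* Fix a noise path and add a deterministic input $h$ to $w$. Let $e_j(t)$ be the maximum norm of the resulting change in $(\xi_j,z_j)$. By (A1) and (A2),
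$$
e_j(t)\le\int_0^t\Big((2\beta+1)\max_{|j'-j|\le q}e_{j'}+|h_j|\Big).
$$
Put $c=(2\beta+1)e^q$. Gronwall's inequality applied to $\max_je^{-|j-k|}e_j$ gives
$$
e_k(t)\le\int_0^te^{c\tau}\max_j\,e^{-|j-k|}\,|h_j(t-\tau)|\,d\tau. \tag{9}
$$

*A test disturbance.* Fix sites $k,l$ with $|k-l|\ge N/4$. Let $R(\tau)=R_0+(c+1)\tau$, define $T$ by $R(T)=N/8$, and fix $t\ge T$. Let $\nu(\tau)$ be the number of sites within distance $R(\tau)$ of $k$. Put
$$
g(\tau)=\frac{\tau^{p-1}}{(p-1)!},\qquad I=\int_0^T\frac{g^2}{\nu}\,d\tau,\qquad\phi=\frac g{\nu\sqrt I}.
$$
The interval $[0,1]$ alone contributes at least a constant times $(R_0+c+2)^{-d}$ to $I$. We may therefore fix $R_0$, independently of $N$, so that $\sqrt I\ge4e^{-R_0}$. Then $I\asymp\Phi_{2p-1}$.

Set $h_j(t-\tau)=\phi(\tau)$ when $\tau\le T$ and $|j-k|\le R(\tau)$, and set $h=0$ otherwise. Then $\|h\|_2=1$ and $\int\phi^2\le1$.

If $\phi$ were applied at every site, no relative measurement would change, and every $x_j(t)$ would move by $\int g\phi=\sqrt I$. The input $h$ differs from that uniform input only at distances greater than $R(\tau)$ from $k$. By (9), it moves $x_k(t)$ by $\sqrt I$ up to an error of at most $e^{-R_0}\int e^{-\tau}\phi\le e^{-R_0}$.

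The support of $h$ is at distance at least $N/8\ge R(\tau)$ from $l$, so $h$ moves $x_l(t)$ by at most $e^{-R_0}$. Thus $X=x_k(t)-x_l(t)$ satisfies, on every path,
$$
X(w+h)-X(w)\ge\sqrt I/2 .
$$

*From displacement to variance.* Suppose $X$ has finite variance, as otherwise there is nothing to prove. The Cameron–Martin formula gives $\mathbb EX(w+h)=\mathbb E[XY]$, where $Y=\exp(\int h\cdot w\,dt-\frac12)$ has mean $1$ and variance $e-1$. Therefore
$$
\sqrt I/2\le\operatorname{Cov}(X,Y)\le\sqrt{(e-1)\operatorname{Var}X}.
$$
Now $\frac1M\sum_k(x_k-\bar x)^2=\frac1{2M^2}\sum_{k,l}(x_k-x_l)^2$, and at least a third of all pairs satisfy $|k-l|\ge N/4$. Hence $V\gtrsim\Phi_{2p-1}$. This proves (a), and also (b) except when $p=d=1$.

### B. Static consensus on a ring

Here $\dot x=Ax+w$, where $A\mathbf 1=0$, $A$ has range $q$, and $\|A\|\le K$ for a constant $K\ge1$. We may assume $V\le\log^2N$.

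Let $\Pi$ be the orthogonal projection onto $\mathbf 1^\perp$. Since $V$ is finite, $B=\Pi A|_{\mathbf 1^\perp}$ is Hurwitz. Put $R(s)=(s-B)^{-1}$ and $\rho(\omega)=\|R(\mathrm i\omega)\|_F^2$. The solution of $B\Sigma+\Sigma B^T=-I$ satisfies
$$
NV=\operatorname{tr}\Sigma=\frac1{2\pi}\int\rho\,d\omega .
$$
For $\operatorname{Re}s\ge0$ the Lyapunov equation gives $RR^*\preceq R\Sigma+\Sigma R^*$. Taking traces, $\|R(s)\|_F\le2NV$.

*A transfer function across the ring.* Zero is a simple eigenvalue of $A$. Its left eigenvector $\varpi$, normalized by $\varpi^T\mathbf 1=1$, has an entry with $|\varpi_l|\ge1/N$. Take $k$ at distance $\lfloor N/2\rfloor$ from $l$, and define
$$
f(s)=\big(A(s-A)^{-1}\big)_{kl}=\big(AR(s)\Pi\big)_{kl},\qquad\Gamma(s)=\log\frac{N^2}{|f(s)|}.
$$
Then $\Gamma\ge0$ on the closed right half-plane. Since $f(0)=\varpi_l$, we have $\Gamma(0)\le3\log N$. Since $(A^j)_{kl}=0$ for $jq<\lfloor N/2\rfloor$, the Neumann series gives $\Gamma(\mathrm i\omega)\gtrsim N$ for $\omega\ge2K$.

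Define
$$
U(\sigma)=\frac1{9\pi}\int_\sigma^\infty\frac{\Gamma(\mathrm i\omega)}{\omega^2}\,d\omega,\qquad\text{so that }U(1)\gtrsim N .
$$
As $f$ is bounded and analytic in the right half-plane, $\Gamma$ dominates the Poisson integral of its boundary values. For $|s|\le2\sigma$ and $\omega\ge\sigma$ we have $|s-\mathrm i\omega|\le3\omega$. Hence
$$
\Gamma(s)\ge U(\sigma)\operatorname{Re}s\qquad(|s|\le2\sigma,\ \operatorname{Re}s\ge0). \tag{10}
$$

*Returning to the imaginary axis.* Let $\det_2(I+T)=e^{-\operatorname{tr}T}\det(I+T)$. Carleman's inequalities, reproved in Appendix C, state that
$$
|{\det}_2(I+T)|\le e^{\|T\|_F^2/2},\qquad\|{\det}_2(I+T)\,(I+T)^{-1}\|\le e^{(1+\|T\|_F^2)/2}. \tag{11}
$$
Fix $\omega$. Since $R(\mathrm i\omega+z)=R(\mathrm i\omega)(I+zR(\mathrm i\omega))^{-1}$, the function $\det_2(I+zR(\mathrm i\omega))\,f(\mathrm i\omega+z)$ is entire in $z$.

By (11), its modulus is at most $N^2e^{|z|^2\rho(\omega)/2}$ everywhere. For $\operatorname{Re}z\ge0$ it is at most this bound times $e^{-\Gamma(\mathrm i\omega+z)}$. Jensen's inequality on the circle $|z|=\delta$ yields
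$$
\Gamma(\mathrm i\omega)\ge\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\Gamma(\mathrm i\omega+\delta e^{\mathrm i\vartheta})\,d\vartheta-\frac{\delta^2\rho(\omega)}2. \tag{12}
$$

First take $\omega=0$ and $\delta=1/(N\log^2N)$, so that $\delta^2\rho(0)\le4$. Then (10) and (12) give $U(1/N)\lesssim N\log^3N$.

Next take $\omega\in(1/N,1)$ and $\delta=\min\{\omega,\ U(\omega)/(\pi\rho(\omega))\}$. Now (10) and (12) give $\Gamma(\mathrm i\omega)\ge U(\omega)\delta/(2\pi)$. So for almost every such $\omega$,
$$
-U'(\omega)\gtrsim\min\Big\{\frac{U}{\omega},\ \frac{U^2}{\rho\,\omega^2}\Big\}.
$$
Split $(1/N,1)$ into sets $E_1$ and $E_2$ according to whether the first or the second term is smaller. Since $U$ is decreasing,
$$
\int_{E_1}\frac{d\omega}\omega\lesssim\log\frac{U(1/N)}{U(1)}\lesssim\log\log N,\qquad\int_{E_2}\frac{d\omega}{\rho\,\omega^2}\lesssim\frac1{U(1)}\lesssim\frac1N .
$$
By the Cauchy–Schwarz inequality,
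$$
\log^2N\lesssim\Big(\int_{E_2}\frac{d\omega}\omega\Big)^2\le\int\rho\,d\omega\int_{E_2}\frac{d\omega}{\rho\,\omega^2}\lesssim V .
$$
This completes the proof of (b).

### C. Invariant controllers of any order

**Lemma 5.1.** *Suppose $\prod_j(d/dt-\lambda_j)\,h=0$, where all $\operatorname{Re}\lambda_j<0$. Put $a=\sum_j|\operatorname{Re}\lambda_j|$ and $r=\max_j|\lambda_j|$. Then*
$$
|h^{(i)}(0)|^2\le2a\,(r+2a)^{2i}\int_0^\infty|h|^2\,dt .
$$

The closed-loop symbol $\hat A(\theta)$ is a matrix trigonometric polynomial with bounded size, degree and coefficients. It satisfies $\hat A(-\theta)=\overline{\hat A(\theta)}$. Let $H(s,\theta)$ be the transfer function from $w$ to $x$.

Relative measurements vanish at $\theta=0$. Thus $H(s,0)=s^{-p}$, and the spectrum of $\hat A(0)$ consists of $0$ and the eigenvalues of $\sum_lZ_l$. By Cramer's rule, $(s-\hat A(0))^{-1}$ is uniformly bounded on the annulus $\gamma/8\le|s|\le\gamma/2$. The same then holds for $(s-\hat A(\theta))^{-1}$ and its first two $\theta$-derivatives, for $|\theta|$ below a fixed constant.

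*The slow poles.* Let $\lambda_j(\theta)$ be the eigenvalues in $|s|<\gamma/8$. For $i=1,2$, the power sums
$$
S_i(\theta)=\sum_j\lambda_j^i=\frac1{2\pi\mathrm i}\oint_{|s|=\gamma/8}s^i\operatorname{tr}(s-\hat A(\theta))^{-1}ds
$$
have bounded second derivatives. Their real parts are even in $\theta$ and vanish at $0$, so they are $O(|\theta|^2)$. At a nonzero wavenumber every $\operatorname{Re}\lambda_j$ is negative. Hence
$$
\sum_j|\operatorname{Re}\lambda_j|=-\operatorname{Re}S_1\lesssim|\theta|^2,\qquad\sum_j|\lambda_j|^2=2\sum_j(\operatorname{Re}\lambda_j)^2-\operatorname{Re}S_2\lesssim|\theta|^2 .
$$

*Their contribution to the variance.* The slow part of the impulse response is $h(t)=\frac1{2\pi\mathrm i}\oint_{|s|=\gamma/8}e^{st}H(s,\theta)\,ds$. It satisfies $h^{(p-1)}(0)=1+O(|\theta|)$. Lemma 5.1 with $i=p-1$ gives $\|h\|_2^2\gtrsim|\theta|^{-2p}$.

Let $H_0$ be the Laplace transform of $h$. Cauchy's formula on $|s|=\gamma/2$ gives $|H-H_0|\lesssim1$ for $|s|\le\gamma/4$. On $|s|=\gamma/8$ it gives $|H_0|\lesssim1/|s|$ for $|s|\ge\gamma/4$. So $\|h\|_2\le\|H\|_2+O(1)$, and $\|H(\cdot,\theta)\|_2^2\gtrsim|\theta|^{-2p}$ for all sufficiently small nonzero wavenumbers.

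Since $V=\frac1M\sum_{\theta\ne0}\|H(\cdot,\theta)\|_2^2$, (1) gives $V\gtrsim\Phi_{2p}$. This completes the proof of Theorem 3.1. ∎

## VI. Example and Multiscale Interpretation

*A controller tuned to the network size.* The eigenvalue condition in (c) cannot be dropped. For $p=d=1$, take $u=z-\Lambda x$ and $\dot z=-\varepsilon z-\Lambda x$. Then
$$
H=\frac{s+\varepsilon}{s^2+(\lambda+\varepsilon)s+\lambda(1+\varepsilon)},\qquad\|H\|_2^2\le\frac1{2(\lambda+\varepsilon)}+\frac\varepsilon{2\lambda}.
$$
Thus $V\lesssim\varepsilon^{-1/2}+\varepsilon N$, which is of order $N^{1/3}$ for $\varepsilon=N^{-2/3}$.

*The two exponents.* The following picture is informal. The mean of a block of side $L$ is driven by noise of intensity $L^{-d}$. No local controller can correct it in a time much shorter than $L$, and by then its variance is $L^{2p-1-d}$. Summing over scales gives $\Phi_{2p-1}$. An invariant controller may respond in time $L$, but it needs time $L^2$ to damp the resulting motion. This costs one more factor of $L$.

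*The exceptional case.* In Section V-B, $U$ plays the role of the travel time across the ring. Damping at any one scale delays all longer waves. The $\log N$ scales must therefore share a fixed amount of damping, and the choice $a=1/J$ in (8) divides it equally.

## VII. Discussion

### A. Mistuning and directed feedback

Mistuning was used in [7] to improve the stability margin of platoons. For coherence, [2] obtains order $\sqrt N$ with bounded effort in one dimension, for single integrators and for vehicles that measure their absolute velocity. For leader-follower consensus on directed lattices, [8] finds square-root, logarithmic and bounded growth in dimensions 1, 2 and 3. Spatially invariant one-directional feedback is studied in [9].

Theorem 3.1(b) answers the mistuning question of [1]: spatial variation lowers the critical dimension by exactly one. By part (a), no other resource lowers it further.

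### B. Controller dynamics and higher orders

Part (c) extends the relative feedback results of [3] from one controller state to any number, and it needs no symmetry assumption. Together with (a) and Section VI, it answers the question in [4]. Extra states do not help a fixed spatially invariant design, but they do help if they can be tuned to $N$.

The threshold $2p+1$ for invariant feedback was anticipated in [1]. The conventional protocol loses stability in large networks when $p\ge3$ [10], which is why Section IV-A factors the closed loop, as in [6].

### C. Origins of the methods

Impossibility results for strings under broad classes of controllers appear in [11]–[13], and Bode-type integrals are used for that purpose in [11]. Estimate (9) is a classical analogue of the Lieb–Robinson bound. The last step of Section V-A is the Hammersley–Chapman–Robbins argument. The hierarchy of Section IV-C borrows from multigrid methods and from equal-delay clock distribution trees [14]. The dampers in (8) resemble the relaxation elements of linear viscoelasticity.

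### D. Remaining questions

Our optimal static designs use a range that is constant but greater than one, and they may use gains of both signs. We have not determined the optimum for nearest-neighbor or nonnegative gains. The effort bound is an average over sites. Absolute measurements and the microscopic error of [1] are not treated here. It also remains open whether an LTI controller with boundedly many states per site can attain $\log N$ when $p=d=1$.

## Appendix

### A. Proof of Lemma 4.1

Each register has gain at most one at every frequency, and $\int(1+\omega^2)^{-j}d\omega\lesssim j^{-1/2}$. This gives two facts about a wire at scale $L$.

* The noise generated in it has, at each of its registers, spectral density $\lesssim L$ and variance $\lesssim L^{1/2}$.
* A signal of spectral density at most $S$ has variance $\lesssim SL^{-1/2}$ after passing through it.

*Upward noise.* Each child enters (4) through a matrix of $\ell^1$ operator norm $2^{1-d}$. Since $i\le p-1$, the gain per level is at most $2^{\alpha-d}$. In an upward wire at scale $L$, the noise from the $(L/\ell)^d$ descendants at scale $\ell$ therefore has density
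$$
\lesssim(L/\ell)^d\cdot\ell\cdot(L/\ell)^{2\alpha-2d}=L^{5/4}\ell^{-1/4}.
$$
The total density is $\lesssim L^{5/4}$. Noise from scales below $L/2$ has passed through a whole wire at scale $L/2$, so the total variance is $\lesssim L^{3/4}$.

Dividing by $L^{2\alpha}=L^{d+5/4}$, we find that $\eta_Q$ has density $\lesssim L^{-d}$ and variance $\lesssim L^{-d-1/2}$. The $\eta_Q$ with different parents are independent. Hence $\sum\eta_Q\mathbf 1_Q$, summed over the cubes of side $L$, has density matrix $\lesssim I$.

*Downward noise.* A downward wire at scale $\ell$ adds to $u$ a signal that is constant on its cube and has density $\lesssim\ell^{1-2\alpha}=\ell^{-d-1/4}$. These signals are independent, so together they have density matrix $\lesssim\sum_\ell\ell^{-1/4}I\lesssim I$. Adding $w$ and projecting onto scale $L$ proves (i), and hence (7).

*Downward registers.* By (i) and (6), $\delta_Q$ has density $\lesssim L^{-d}|\mathrm i\omega+\varepsilon_L|^{-2p}$. So $\kappa_L\delta_Q$ has variance $\lesssim L^{-d-1}$, and $\operatorname{Var}F_Q\lesssim L^{-d-1/2}$.

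A downward register of $Q$ carries $L^\alpha$ times a sum of filtered copies of $F_{Q'}$, over $Q$ and its ancestors $Q'$. The standard deviations are bounded by a geometric series, so this part has variance $\lesssim L^{3/4}$. Noise from the downward wires adds $\lesssim\sum_{\ell\ge L}(L/\ell)^{2\alpha}\ell^{1/2}\lesssim L^{1/2}$. The case $L=1$ gives $\mathbb E\,u_k^2\lesssim1$.

*Upward registers.* It remains to bound $L^{\alpha+i-p}\mu_Q^{(i)}$. Each component of $\mu_Q$ has the form $\langle\chi,x\rangle$, where $\chi$ sums to zero and $\|\chi\|_{\ell^1}\le2$. Moreover, $|\chi|$ has mass at most $2(\ell/L)^{d-1}$ in any cube of side $\ell\le L$.

For $\ell<L$, averaging $\chi$ over cubes of side $\ell$ leaves $\langle\chi,x^\ell\rangle$ unchanged and gives a vector of squared norm at most $4L^{1-d}/\ell$. Thus
$$
\operatorname{Var}\big(L^{\alpha+i-p}\langle\chi,s^ix^\ell\rangle\big)\lesssim L^{2(\alpha+i-p)}\,L^{1-d}\,\ell^{2p-2-2i}\le L^{1/4}.
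$$
Together these scales contribute $\lesssim L^{1/4}\log^2(2L)\lesssim L^{3/4}$.

The remainder $\tilde x=\sum_{\ell\ge L}x^\ell$ is constant on cubes of side $L$. So the average over $Q$ of $\langle\chi,s^i\tilde x\rangle^2$ is $\lesssim n^{-d}\|s^i\tilde x\|^2$. By (7), it contributes
$$
\lesssim L^{1/4}\sum_{\ell\ge L}(\ell/L)^{2p-1-d-2i}\lesssim L^{1/4}\Phi_{2p-1}.
$$
This proves the bound on registers. The same estimates hold for the inputs of the wires.

*Drives.* Let $\Psi=s^p/(1+s)^p$. A register's drive is $\Psi$ applied to its input, plus $\Psi-1$ applied to its own noise. The second term has bounded variance. Since $|\Psi|\le1$ on the imaginary axis, only the contribution of $\tilde x$ needs a new estimate.

By (i) and (6), $n^{-d}\,\mathbb E\|\Psi s^ix^\ell\|^2\lesssim\ell^{-d}\int\omega^{2i}(1+\omega^2)^{-p}d\omega\lesssim\ell^{-d}$. So $\tilde x$ contributes $\lesssim L^{2(\alpha+i-p)-d}\le1$. ∎

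### B. Proof of Lemma 4.2

From (8), $\|\mathcal A\|\lesssim1$ and
$$
-\operatorname{Re}\langle\psi,\mathcal A\psi\rangle=\|Dx\|^2+\|r\|^2=:\mathcal D(\psi).
$$
An eigenvector with eigenvalue $\mathrm i\omega$ must have $Dx=0$ and $r=0$. If also $\bar x=0$, then $x=0$, so $D^Ty=0$, and hence $y=\zeta=0$. This proves stability.

*Step 1: a Poincaré inequality.* For a power of two $\ell\le n$, cut $\{1,\dots,n\}$ into blocks of length $\ell$, and let $P_\ell$ average over blocks. We claim that
$$
\|x-P_\ell x\|^2+\|y\|^2+\|\zeta\|^2\le C_0\big(\ell^2\|\mathcal A\psi\|^2+\mathcal B_\ell\big), \tag{13}
$$
where
$$
\mathcal B_\ell:=\sum_{\ell\mid e}\big(\ell|y_e|^2+\ell|(Dx)_e|^2+|\zeta_e|^2\big).
$$

Write $\mathcal A\psi=(h^x,h^y,h^\zeta)$, and let $\mathsf h$ be the norm of its restriction to one block. The interior edges of the block satisfy $1/\varepsilon_e\le\ell$ and $\sum a/\varepsilon_e\le\ell$. Since $(Dx)_e=h_e^y+\sqrt{a/\varepsilon_e}\,h^\zeta_e$, we get $\sum|(Dx)_e|\le2\sqrt\ell\,\mathsf h$ over these edges. This bounds $x-P_\ell x$.

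Let $\tau=y+Dx$, with $\tau_0=\tau_n=0$. Then $\tau_k-\tau_{k-1}=h_k^x$. Hence $|y_e|\le|\tau_{e_0}|+3\sqrt\ell\,\mathsf h$ on interior edges, where $e_0$ is the right end of the block.

Finally, $\zeta_e=\sqrt{a/\varepsilon_e}\,y_e-h_e^\zeta/\varepsilon_e$. So $\sum|\zeta_e|^2\lesssim\ell\max|y_e|^2+\ell^2\mathsf h^2$ over interior edges. Summing over blocks proves (13).

*Step 2: the resolvent on the real axis.* The conditions $P_\ell x=0$ and $\mathcal B_\ell=0$ define a subspace of codimension at most $4n/\ell$. By (13), at most $4n/\ell$ singular values of $\mathcal A$ lie below $1/(\sqrt{C_0}\,\ell)$.

For $\sigma>0$, dissipativity gives $(\sigma-\mathcal A)^*(\sigma-\mathcal A)\succeq\sigma^2+\mathcal A^*\mathcal A$. Writing $G(s)=(s-\mathcal A)^{-1}$ and grouping the singular values dyadically, we obtain
$$
\|G(1/\ell)\|_F^2\lesssim\sum_{\ell'\le\ell}\frac n{\ell'}\,\ell'^2\lesssim n\ell. \tag{14}
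$$

*Step 3: an estimate on the imaginary axis.* From now on we work on $\bar x=0$. Fix $c_0>0$ with $8C_0c_0^2\le1$. Given $\omega$, let $\ell=\ell(\omega)$ be the largest power of two in $[1,n]$ with $\ell|\omega|\le c_0$, or $1$ if there is none. We claim that $(\mathrm i\omega-\mathcal A)\psi=f$ implies
$$
\|\psi\|^2\lesssim J\big(\ell\,\mathcal D(\psi)+\ell^2\|f\|^2\big). \tag{15}
$$
If $\ell=n$, this follows from (13) and $\mathcal A\psi=\mathrm i\omega\psi-f$, because $P_nx=0$ and $\mathcal B_n=0$.

Otherwise $|\omega|>c_0/(2\ell)$. When $\ell$ divides $e$ we have $\varepsilon_e\le1/\ell$. The identities
$$
\mathrm i\omega\zeta_e=\sqrt{\varepsilon_e}\,r_e+f_e^\zeta,\qquad\sqrt a\,y_e=r_e+\sqrt{\varepsilon_e}\,\zeta_e
$$
then show that $\mathcal B_\ell$ is bounded by the right side of (15).

Pair the $x$ equation with $x$, pair the other two equations with $(y,\zeta)$, and take imaginary parts. The coupling term is the same in both, so subtracting gives
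$$
\|x\|^2\le\|y\|^2+\|\zeta\|^2+\|f\|\,\|\psi\|/|\omega|.
$$
If $\ell=1$, then $\|y\|^2+\|\zeta\|^2\le\mathcal B_1$. If $\ell>1$, we bound this sum by (13) and absorb the term $\ell^2\omega^2\|\psi\|^2$ using the choice of $c_0$. In both cases (15) follows.

*Step 4: integration.* Fix a constant $K\ge\max\{1,\|\mathcal A\|\}$. Frequencies $|\omega|>2K$ contribute $\lesssim n$ to $\int\|G(\mathrm i\omega)\|_F^2\,d\omega$. The others fall into $J+1$ bands according to $\ell(\omega)$, and $|\omega|\lesssim1/\ell$ on each band.

Put $\sigma=1/\ell$. For $b$ in an orthonormal basis, let $g=G(\sigma)b$, and apply (15) to
$$
\psi=\big(G(\mathrm i\omega)-G(\sigma)\big)b=(\sigma-\mathrm i\omega)\,G(\mathrm i\omega)g .
$$
Plancherel's theorem and the energy identity give $\int_{\mathbb R}\mathcal D(G(\mathrm i\omega)g)\,d\omega=\pi\|g\|^2$. So the integral of $\|\psi\|^2$ over the band is $\lesssim J\|g\|^2/\ell$.

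Summing over $b$ and using (14), the integral of $\|G(\mathrm i\omega)\|_F^2$ over each band is $\lesssim nJ$. Hence $\mathbb E\|\psi\|^2\lesssim nJ^2$.

*Step 5: effort.* Stationarity of $\|\psi\|^2$ gives $\mathbb E\,\mathcal D=(3n-3)/2$, which bounds the drifts of $y$ and $\zeta$. Stationarity of $\langle y,Dx\rangle$ gives
$$
\mathbb E\|D^Ty\|^2=\mathbb E\big[\|Dx\|^2-\sqrt a\,\langle r,Dx\rangle-\langle D^Ty,D^TDx\rangle\big].
$$
By Cauchy–Schwarz, $\mathbb E\|D^Ty\|^2\lesssim n$, which bounds the drift of $x$. ∎

### C. Proofs of (11) and Lemma 5.1

The singular values $\sigma_j$ of $I+T$ satisfy $\sum_j(\sigma_j^2-1)=2\operatorname{Re}\operatorname{tr}T+\|T\|_F^2$ and $\sigma_j\le e^{(\sigma_j^2-1)/2}$. The modulus of the determinant is their product. The norm of the adjugate is the same product with the smallest factor omitted. This gives (11); see also [15, Ch. 9].

For Lemma 5.1, let $\partial$ denote differentiation on the solution space, equipped with the $L^2(0,\infty)$ inner product. Integration by parts gives $-\langle(\partial+\partial^*)h,h\rangle=|h(0)|^2$. So $-(\partial+\partial^*)$ is positive semidefinite with rank one and trace $2a$. Hence $|h(0)|^2\le2a\|h\|_2^2$.

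In a Schur basis, the diagonal part of $\partial$ has norm $r$, and the strictly triangular part has Frobenius norm at most $\|\partial+\partial^*\|_F=2a$. Thus $\|\partial\|\le r+2a$. Applying the first inequality to $\partial^ih$ proves the lemma. ∎
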